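\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[a4paper]{geometry}

\title[Ising model on a regular matroid: a short proof]{A short proof that the
ferromagnetic Ising partition function of a regular matroid can be estimated
in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\Ztilde}{\widetilde{Z}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Reduce}{\textsc{Reduce}}
\DeclareMathOperator{\Ex}{E}
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Goldberg and Jerrum showed that the partition function of the ferromagnetic
Ising model on a regular matroid has a fully polynomial randomised
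approximation scheme (FPRAS). We give a much shorter proof. Like theirs, it
uses Seymour's decomposition theorem to reduce the problem to the
Jerrum--Sinclair algorithm for graphs. Our reduction visits each piece of the
decomposition once and replaces it by at most three weighted elements, whose
weights are found by searching a grid. Suitable weights exist by a
Griffiths-type inequality, and the errors made at different pieces simply add.
\end{abstract}

\maketitle

\section{Introduction}

The Ising model on a graph $G$ with edge weights $\gamma_e$ assigns to each
spin configuration $\sigma:V(G)\to\{-1,+1\}$ the product of $1+\gamma_e$ over
the edges whose ends have equal spins. The sum of these products is the
\emph{partition function}, and the model is \emph{ferromagnetic} if every
$\gamma_e$ is non-negative. Multiplying out, as Fortuin and
Kasteleyn~\cite{FK} did, one finds that the partition function is
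$2^{|V(G)|}$ times
\begin{equation}\label{eq:tutte}
\Ztilde(\calM;2,\gamma)=\sum_{A\subseteq E(\calM)}2^{-r(A)}\prod_{e\in A}\gamma_e,
\end{equation}
where $\calM$ is the cycle matroid of~$G$, with ground set $E(\calM)$ and rank
function~$r$. Formula~\eqref{eq:tutte} is the multivariate Tutte
polynomial~\cite{Sokal} at $q=2$, and it serves to define the Ising partition
function of any matroid.

Exact evaluation is \#P-hard even for graphs~\cite{JVW}, so one asks for an
approximation. Write $a\approx_\epsilon b$ if
$e^{-\epsilon}b\le a\le e^{\epsilon}b$. An \emph{FPRAS} for a function~$g$ is a
randomised algorithm that, given an instance~$I$ and a rational $\epsilon>0$,
runs in time polynomial in $|I|$ and $1/\epsilon$ and, with probability at
least~$3/4$, returns a rational $z\approx_\epsilon g(I)$. Taking the median of
$O(\log(1/\delta))$ runs lowers the failure probability
to~$\delta$~\cite[Lemma~6.1]{JVV}.

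Jerrum and Sinclair~\cite{JS} found an FPRAS for the ferromagnetic model on
graphs. For binary matroids, Goldberg and Jerrum~\cite{GJbinary} gave
complexity-theoretic evidence that none exists. For the intermediate class of
regular matroids they proved the following~\cite[Theorem~1]{GJ}.

\begin{theorem}\label{thm:main}
There is an FPRAS for $\Ztilde(\calM;2,\gamma)$, where the regular
matroid~$\calM$ is given by a binary matrix and the weights $\gamma_e$ are
arbitrary non-negative rationals.
\end{theorem}

We give a new proof of this theorem. The only earlier proof we know is the
original one, and we keep its starting point. By Seymour's theorem, a regular
matroid is glued together from easy pieces along triangles or smaller sets.
Goldberg and Jerrum saw that everything on one side of such a triangle can be
replaced by three non-negative weights on the triangle itself. Most of their
paper is spent on three consequent tasks, each of which we treat differently.

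The first task is to show that the weights exist. In~\cite{GJ} this takes a
bilinear formula for 3-sums, the FKG inequality, and the solution of a system
of non-linear equations. We read the weights off the Fourier expansion of a
logarithm, and get their signs from Ginibre's proof~\cite{Ginibre} of
Griffiths' second inequality (Lemma~\ref{lem:exact}).

The second task is to cope with approximate data. The bilinear formula has
negative coefficients, and perturbed equations may have no admissible solution,
so \cite{GJ} needs a stability analysis and a procedure for repairing the data.
We express gluing as an average of positive terms, which cannot amplify a
relative error (Lemma~\ref{lem:replace}). We also solve no equations: the
algorithm tries all weights in a grid and keeps the best fit
(Lemma~\ref{lem:grid}).

The third task is to control the recursion. The algorithm of~\cite{GJ} calls
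itself four times on the smaller side of a 3-sum, at higher accuracy, and once
on the larger side. Ours returns a weighted triangle in place of a number. It
then needs one call on each side, and the accuracy is the same throughout.

Several ingredients have precedents. Replacing a subsystem attached to three
spins by a triangle is the generalised star--triangle transformation; see
Fisher~\cite{Fisher}. Likhosherstov, Maximov and Chertkov~\cite{LMC} apply it,
in logarithmic form, from the leaves of a graph decomposition to the root.
Their computation is exact, so signs and errors play no part. Similar passes
through a decomposition are used to count perfect
matchings~\cite{Curticapean,STW} and to optimise over cycles of binary
matroids~\cite{GT}. Dinitz and Kortsarz~\cite{DK} showed how to move a
triangle that straddles a matroid sum to one side of it, and the last assertion
of Corollary~\ref{cor:split} is a version of their observation.

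Beyond elementary facts, we assume only Theorems \ref{thm:seymour}
and~\ref{thm:JS} below. Both are also assumed in~\cite{GJ}.

\section{Matroid preliminaries}

We follow the terminology of Oxley~\cite{Oxley}. A \emph{cycle} of a binary
matroid is a set of elements whose representing vectors sum to zero. Let
$\calM_1$ and $\calM_2$ be binary matroids on $X_1\cup T$ and $X_2\cup T$,
where $X_1$, $X_2$ and $T$ are disjoint. Suppose that, in each~$\calM_i$, the
set $T$ is empty, a single non-loop or a three-element circuit, that $X_i$
spans~$T$, and that $|X_i|>|T|$. The \emph{sum} of $\calM_1$ and $\calM_2$ is
the binary matroid on $X_1\cup X_2$ whose cycles are the sets $A_1\cup A_2$,
with $A_i\subseteq X_i$, for which some $S\subseteq T$ makes $A_i\cup S$ a
cycle of $\calM_i$ for both $i=1$ and $i=2$. The three kinds of~$T$ give
Seymour's 1-, 2- and 3-sums.

Call a matroid \emph{basic} if it is graphic, is cographic, or has at most ten
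elements. The next result is Seymour's decomposition
theorem~\cite[(14.3)]{Seymour} in algorithmic form; see
Truemper~\cite{Truemper}, \cite[\S\S8.3--8.5 and~10.6]{TruemperBook}.

\begin{theorem}\label{thm:seymour}
Given a binary matrix representing a regular matroid~$\calM$, one can decide in
polynomial time whether $\calM$ is graphic or cographic, and if so find a
corresponding graph. If $\calM$ is not basic, one can find in polynomial time
binary representations of two regular matroids whose sum is~$\calM$.
\end{theorem}

We shall work inside one vector space $V=\mathrm{GF}(2)^n$, where $n$ is the
number of rows of the input matrix. For $A\subseteq V$, let $\spn A$ be its
span and $r(A)=\dim\spn A$. A set $E\subseteq V-\{0\}$ is regarded as a matroid
with this rank function. A \emph{port} is the set of non-zero vectors in a
subspace of dimension at most two. Thus a port is empty, a single vector, or a
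triangle $\{s,t,s+t\}$.

\begin{corollary}\label{cor:split}
Given a regular set $E\subseteq V-\{0\}$ that is not basic, one can find in
polynomial time regular sets $E_1,E_2\subseteq V-\{0\}$ such that
$E\subseteq E_1\cup E_2$,
\begin{gather}
T=E_1\cap E_2\text{ is a port},\qquad \spn{E_1}\cap\spn{E_2}=\spn T,
\label{eq:split}\\
|E_1|,|E_2|<|E|,\qquad |E_1|+|E_2|\le|E|+6.\label{eq:size}
\end{gather}
Moreover, every port $R\subseteq E$ is contained in $E_1$ or in~$E_2$.
\end{corollary}

\begin{proof}
Write $E$ as the sum of regular matroids $\calM_1$ and~$\calM_2$. In each of
their representations $T$ is a port, so we may identify the two copies of~$T$
and place both representations in one space, with spans meeting exactly
in~$\spn T$. For $A_i\subseteq X_i$, the set $A_1\cup A_2$ now sums to zero if
and only if $A_1$, $A_2$ and some $S\subseteq T$ all have the same sum. So the
vectors assigned to $X_1\cup X_2$ satisfy the same linear relations as the
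vectors of~$E$. They also span~$T$. After a linear isomorphism, found by
Gaussian elimination, we may therefore assume that they are the vectors of~$E$
and that $T\subseteq V$.

Let $E_i$ be the set of vectors $X_i\cup T$. This is $\calM_i$ with any
repeated vectors dropped, so it is regular. Property~\eqref{eq:split} holds by
construction, and \eqref{eq:size} follows from $|T|<|X_1|,|X_2|$ and $|T|\le3$.

The last assertion needs proof only when $R$ is a triangle. Two of its vectors
lie in the same set, say~$E_1$, so the third lies in $\spn{E_1}$. If the third
is in~$E_2$, then by~\eqref{eq:split} it is in $T\subseteq E_1$.
\end{proof}

\section{Partition function and decomposition}

A \emph{weighting} of $E\subseteq V-\{0\}$ is a function $p:E\to[0,1)$. We
write $A\sim p$ for the random subset of~$E$ that contains each~$e$
independently with probability $p(e)$. For $S\subseteq E$, put
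\[
Z(p;S)=\Ex_{A\sim p}\,2^{-r(A\cup S)}.
\]
Enlarging $E$ by elements of weight zero does not change this number.

To put~\eqref{eq:tutte} in this form, select each column~$e$ of the input
matrix independently with probability $\gamma_e/(1+\gamma_e)$. The rank of the
selection depends only on which non-zero vectors occur in it. So let $E$ be the
set of distinct non-zero columns, and let $p(v)=1-\prod_e(1+\gamma_e)^{-1}$,
where the product is over the columns equal to~$v$. Then $E$ is regular if
$\calM$ is, and
\begin{equation}\label{eq:normalise}
\Ztilde(\calM;2,\gamma)=Z(p;\emptyset)\prod_{e\in E(\calM)}(1+\gamma_e).
\end{equation}

Basic matroids are handled by the algorithm of Jerrum and
Sinclair~\cite[Theorem~5]{JS}.

\begin{theorem}\label{thm:JS}
There is an FPRAS for $\Ztilde(\calM;2,\gamma)$ when $\calM$ is the cycle
matroid of a given graph and the weights are non-negative rationals.
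\end{theorem}

\begin{corollary}\label{cor:basic}
There is an FPRAS for $Z(p;S)$ when $p$ is a rational weighting of a basic
set~$E$ and $S\subseteq E$.
\end{corollary}

\begin{proof}
If $|E|\le10$, compute the sum directly. Otherwise form a graphic or cographic
matroid $\calM'$ from $E$ by contracting~$S$ and deleting the remaining
elements of weight zero. With $\gamma_e=p(e)/(1-p(e))$,
\[
Z(p;S)=2^{-r(S)}\,\Ztilde(\calM';2,\gamma)\prod_{e\in E(\calM')}(1-p(e)).
\]
The rank formula for the dual matroid, applied to the complement of each set
in~\eqref{eq:tutte}, gives
$\Ztilde(\calM';2,\gamma)=2^{-r(\calM')}\,\Ztilde((\calM')^*;2,\gamma^*)\prod_e\gamma_e$,
where $\gamma^*_e=2/\gamma_e$. Apply Theorem~\ref{thm:JS} to $\calM'$ or to its
dual.
\end{proof}

\begin{definition}
Let $p$ be a weighting of~$E$ and let $T\subseteq E$ be a port. An
\emph{$\eta$-substitute for $p$ on~$T$} is a pair $(c,w)$, where $c>0$ and $w$
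is a weighting of~$T$, such that
\[
Z(p;S)\approx_\eta c\,Z(w;S)\quad\text{for every }S\subseteq T.
\]
\end{definition}

A substitute can stand in for one side of a decomposition with no further loss
of accuracy.

\begin{lemma}\label{lem:replace}
Let $E_1$, $E_2$ and $T$ satisfy~\eqref{eq:split}. Let $p$ be a weighting of
$E_1\cup E_2$, let $p_2$ be its restriction to~$E_2$, and let $(c,w)$ be an
$\eta$-substitute for $p_2$ on~$T$. Let $p_1$ be the weighting of~$E_1$ that
equals $w$ on~$T$ and $p$ on $E_1-T$. Then
$Z(p;S)\approx_\eta c\,Z(p_1;S)$ for every $S\subseteq E_1$.
\end{lemma}

\begin{proof}
The set of elements selected from $E_1-T$ has the same distribution under $p$
and~$p_1$. Condition on this set, and let $B\subseteq E_1$ be its union
with~$S$. Put $S'=\spn B\cap T$. By~\eqref{eq:split},
$\spn B\cap\spn{E_2}=\spn{S'}$. Hence, for every $A\subseteq E_2$,
\[
r(A\cup B)-r(B)=r(A)-\dim\big(\spn A\cap\spn{S'}\big)=r(A\cup S')-r(S').
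\]
The conditional expectations corresponding to $Z(p;S)$ and $Z(p_1;S)$ are
therefore
\[
2^{r(S')-r(B)}Z(p_2;S')\quad\text{and}\quad 2^{r(S')-r(B)}Z(w;S').
\]
By hypothesis, the first is within a factor $e^{\pm\eta}$ of $c$ times the
second. Now average over~$B$.
\end{proof}

\section{Signatures}

Adapting a term from~\cite{GJ}, call the list $(Z(p;S))_{S\subseteq T}$ the
\emph{signature} of $p$ on the port~$T$. We first show that every signature is
proportional to that of a weighting of $T$ alone. This fact is due to Goldberg
and Jerrum~\cite[\S4]{GJ}. We prove it by Ginibre's method of duplicated
variables~\cite{Ginibre}.

\begin{lemma}\label{lem:exact}
Every weighting $p$ of a set~$E$ has a $0$-substitute on every port
$T\subseteq E$.
\end{lemma}

\begin{proof}
For $a,x\in V$ let $\chi_a(x)=(-1)^{a\cdot x}$. Define $J_e\ge0$ by
$1-p(e)=\exp(-2J_e)$, and put
\begin{equation}\label{eq:F}
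F_p(x)=\Pr_{A\sim p}[x\in A^\perp]=\prod_{e:\,e\cdot x=1}(1-p(e))
=\exp\sum_{e\in E}J_e(\chi_e(x)-1).
\end{equation}
Since $(A\cup S)^\perp$ has $2^{n-r(A\cup S)}$ elements,
$Z(p;S)=2^{-n}\sum_{x\in S^\perp}F_p(x)$. When $S\subseteq T$ we have
$T^\perp\subseteq S^\perp$, so this sum is unchanged if $F_p$ is replaced by
\[
f(x)=\Ex_u F_p(x+u),\qquad\text{$u$ uniform in $T^\perp$}.
\]
It therefore suffices to show that $f=cF_w$ for some $c>0$ and some
weighting~$w$ of~$T$.

The function $f$ is positive and constant on cosets of~$T^\perp$. The
characters of $V/T^\perp$ are $1$ and the $\chi_t$ with $t\in T$, so there is a
Fourier expansion with real coefficients
\begin{equation}\label{eq:fourier}
\log f=K_0+\sum_{t\in T}K_t\chi_t.
\end{equation}
Comparing with~\eqref{eq:F}, we can take $c=f(0)$ and $w(t)=1-\exp(-2K_t)$,
provided that $K_t\ge0$ for all $t\in T$.

Fix $t\in T$, and choose $y\in V$ with $t\cdot y=0$ and $s\cdot y=1$ for every
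other $s\in T$. This is possible because $T$ is $\{t\}$ or $\{s,t,s+t\}$.
By~\eqref{eq:fourier},
\begin{equation}\label{eq:isolate}
f(x)f(x+y)=\exp\big(2K_0+2K_t\chi_t(x)\big).
\end{equation}
On the other hand, with $u$ and $v$ independent and uniform in~$T^\perp$,
\begin{align*}
f(x)f(x+y)&=\Ex_v\Ex_u\,F_p(x+u)\,F_p(x+u+y+v)\\
&=\exp\Big(-2\sum_{e}J_e\Big)\,
\Ex_v\Ex_u\exp\sum_{e}J_e\big(1+\chi_e(y+v)\big)\chi_e(x+u).
\end{align*}
For fixed~$v$, the coefficients $J_e(1+\chi_e(y+v))$ are non-negative. Since
$\chi_a\chi_b=\chi_{a+b}$, expanding the last exponential gives a non-negative
combination of the $\chi_a(x+u)$, $a\in V$. Also, $\Ex_u\chi_a(x+u)$ is
$\chi_a(x)$ if $a\in\spn T$, and is zero otherwise. So $f(x)f(x+y)$ is a
non-negative combination of the $\chi_a(x)$, and hence is greatest at $x=0$. As
$\chi_t(0)=1$ and $\chi_t$ also takes the value~$-1$,
equation~\eqref{eq:isolate} forces $K_t\ge0$.
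\end{proof}

The algorithm never computes this exact substitute. Its existence is enough to
ensure that an exhaustive search succeeds.

\begin{lemma}\label{lem:grid}
There is a randomised algorithm that takes a rational weighting $p$ of a basic
set~$E$, a port $T\subseteq E$ and a positive integer~$N$, and returns a
rational $c>0$ and a weighting $w:T\to\{0,\frac1N,\dots,\frac{N-1}N\}$. With
probability at least $1-1/N$, the pair $(c,w)$ is a $(9/N)$-substitute for $p$
on~$T$. The running time is polynomial in $N$ and the size of the input.
\end{lemma}

\begin{proof}
There are at most eight sets $S\subseteq T$. Using Corollary~\ref{cor:basic}
and taking medians, compute positive rationals $z_S$ such that, with
probability at least $1-1/N$, all of them satisfy $z_S\approx_{1/N}Z(p;S)$. For
each of the at most $N^3$ candidates~$w$, compute exactly the ratios
$\rho_S(w)=z_S/Z(w;S)$. Return a candidate that minimises the \emph{spread}
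$\max_S\rho_S(w)/\min_S\rho_S(w)$, together with $c=\rho_\emptyset(w)$.

Suppose that all the $z_S$ are accurate. Let $(c^*,w^*)$ be a $0$-substitute
from Lemma~\ref{lem:exact}, and round the values of $w^*$ down to multiples of
$1/N$ to get a candidate~$w'$. Adding one element to a set raises its rank by
zero or one. Hence, as a function of a single weight $w(t)$, the quantity
$Z(w;S)$ has the form $(1-w(t))a+w(t)b$ with $0<b\le a\le2b$. Its logarithmic
derivative is at most $(a-b)/b\le1$ in absolute value, so
$Z(w';S)\approx_{3/N}Z(w^*;S)$. It follows that $\rho_S(w')\approx_{4/N}c^*$
for all~$S$, and so $w'$ has spread at most $e^{8/N}$. The returned
candidate~$w$ does at least as well, which gives
\[
Z(p;S)\approx_{1/N}z_S=\rho_S(w)Z(w;S)\approx_{8/N}c\,Z(w;S).\qedhere
\]
\end{proof}

\section{The algorithm}

Let the input matrix have $m\ge1$ columns, assume that $\epsilon\le1$, and fix
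$N=\lceil9m/\epsilon\rceil$. The procedure $\Reduce(E,p,R)$ of
Figure~\ref{fig:alg} takes a regular set~$E$, a rational weighting~$p$ of~$E$
and a port $R\subseteq E$. Its purpose is to find a substitute for $p$ on~$R$.

\begin{figure}[ht]
\begin{framed}
\begin{description}
\item[Step 1] If $E$ is basic, return the pair that the algorithm of
Lemma~\ref{lem:grid} computes from $E$, $p$, $R$ and~$N$.
\item[Step 2] Otherwise find $E_1$, $E_2$ and $T$ as in
Corollary~\ref{cor:split}, numbered so that $R\subseteq E_1$. Extend $p$ by
zero to $E_1\cup E_2$.
\item[Step 3] Let $p_2$ be the restriction of $p$ to~$E_2$. Compute
$(c_2,w_2)=\Reduce(E_2,p_2,T)$.
\item[Step 4] Let $p_1$ equal $w_2$ on~$T$ and $p$ on $E_1-T$. Compute
$(c_1,w_1)=\Reduce(E_1,p_1,R)$.
\item[Step 5] Return $(c_1c_2,w_1)$.
\end{description}
\end{framed}
\caption{The procedure $\Reduce(E,p,R)$.}
\label{fig:alg}
\end{figure}

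\begin{proof}[Proof of Theorem~\ref{thm:main}]
Form $E$ and $p$ as in~\eqref{eq:normalise}, compute
$(c,w)=\Reduce(E,p,\emptyset)$, and output $c\prod_e(1+\gamma_e)$.

The calls form a binary tree whose leaves are the calls that end in Step~1. We
claim that a call on a set of size~$k$ gives rise to at most $\max\{1,k-6\}$
leaves. This is clear for a basic set. Otherwise $k\ge11$, and we use induction
and~\eqref{eq:size}. If $E_1$ and $E_2$ both have at least seven elements,
there are at most $|E_1|+|E_2|-12\le k-6$ leaves. If not, one of them
contributes a single leaf and the other at most $k-7$. This proves the claim,
so the whole tree has at most $m$ leaves.

Whatever has happened earlier, each leaf fails with probability at most $1/N$.
So with probability at least $1-m/N\ge8/9$, every leaf returns a
$(9/N)$-substitute for its own input. In that event, a call with $\ell$ leaves
returns a $(9\ell/N)$-substitute. Indeed, if its calls on $E_1$ and $E_2$ have
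$\ell_1$ and $\ell_2$ leaves, then induction and Lemma~\ref{lem:replace} give,
for every $S\subseteq R\subseteq E_1$,
\[
Z(p;S)\approx_{9\ell_2/N}c_2\,Z(p_1;S)\approx_{9\ell_1/N}c_1c_2\,Z(w_1;S).
\]
At the root the port is empty, so $Z(w;\emptyset)=1$. Since $9m/N\le\epsilon$,
we obtain $Z(p;\emptyset)\approx_\epsilon c$, and by~\eqref{eq:normalise} the
output has the required accuracy.

Finally, there are fewer than $2m$ calls, each on at most $m$ vectors of~$V$.
Every weight passed to a call is one of the original values of~$p$ or a
multiple of $1/N$ in $[0,1)$. Hence each leaf takes polynomial time, as does
each use of Step~2. Every constant returned is a product of at most $m$
rationals produced at leaves, so it has polynomial length. The total number of
bit operations is therefore polynomial in the input size and~$1/\epsilon$.
\end{proof}

\begin{remark}
The algorithm estimates at most $8m$ partition functions of graphs, each with
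at most $m$ edges and each to accuracy $\Theta(\epsilon/m)$. The rest of it is
deterministic. The grid searches take $O(m^4\epsilon^{-3})$ arithmetic
operations in all, so the dependence on $1/\epsilon$ is cubic, whereas that
in~\cite{GJ} is quadratic.
\end{remark}

\end{document}
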